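\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\im}{\,{\rm Im}\,}
\begin{document}

\title{Surface Contribution to Quasiparticle Scattering in Metal Nanoparticles of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the inelastic scattering rates of electrons and holes in a metal nanoparticle with all surface collective modes included. The known rates for the dipole mode of a sphere of radius $R$ scale as $R^{-4}$ for a conduction electron and as $R^{-3}$ for a $d$--hole. We prove that, at finite energy transfer, the level--averaged rate instead differs from its bulk value by a term proportional to the surface--to--volume ratio, with a remainder $o(1/R)$. The coefficient is the same for all shapes, including those with edges and corners. This holds for local screening, for specular--reflection nonlocal screening, and in the random phase approximation. For conduction electrons with specular screening, we express the coefficient through the bulk dielectric function. For local screening we obtain the electron and hole rates in closed form. The plasmon emission rate of an electron saturates with energy, and that of a $d$--hole has a threshold in place of a resonance. We also find a logarithmic enhancement of the surface correction to the Fermi--liquid scattering.
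\end{abstract}

\maketitle

\section{Introduction}

The relaxation of hot carriers governs the ultrafast optical response of small metal particles and their use in photochemistry. One effect of the surface on this relaxation is well understood. The surface plasmon (SP) decays into electron--hole pairs at a rate of order $v_F/R$, where $v_F$ is the Fermi velocity and $R$ is the particle size \cite{kubo,weick}, and this rate is known for any shape \cite{landau}. Less is known about the effect of the surface on the lifetime of an individual electron or hole.

Pump--probe experiments show that electron thermalization accelerates in particles smaller than about 10 nm, which has been attributed to weaker screening near the surface \cite{voisin}. Lifetimes and relaxation dynamics have been computed for jellium spheres \cite{quijada,saavedra} and, recently, for clusters of several hundred atoms \cite{wu}. These calculations treat particular particles and do not give the size and shape dependence analytically.

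The closest analytical results are those of Shahbazyan and Perakis \cite{sp} (see also Ref.~\cite{spb}). They considered a sphere with dielectric function $\epsilon(\omega)=\epsilon_d-\omega_p^2/\omega^2$ in a medium with dielectric constant $\epsilon_m$. The screened electron--electron interaction then has poles at the surface mode frequencies
\begin{equation}
\omega_L^2=\frac{L\omega_p^2}{L\epsilon_d+(L+1)\epsilon_m},
\end{equation}
and each pole provides a scattering channel. For the dipole channel, $L=1$, they found ($\hbar=1$)
\begin{equation}\label{dip}
\gamma_e^{\rm dip}(E)=9\pi\frac{E_0^2}{\omega_1}\frac{E}{E_F}
\left(\frac{E-\omega_1}{E_F}\right)^{1/2}[1-f(E-\omega_1)],
\end{equation}
where $E_0=(2mR^2)^{-1}$ and $f$ is the Fermi function. This rate scales as $R^{-4}$. For a $d$--hole they found a resonant rate proportional to $R^{-3}$. The total rate does not follow from their expansion: the $L$th channel has weight $L^2$, so the sum is controlled by high multipoles, for which the expansion fails.

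Two other lines of work are relevant. For planar surfaces, SP emission by fast electrons \cite{ritchie,lucas} and the lifetimes of surface states \cite{pitarke} have been studied in detail. For finite regions, a term proportional to the surface area is known in the density of states \cite{balian,brown} and, for a rectangular box, in the unscreened exchange energy \cite{corso}. We are not aware of such a result for the dynamically screened interaction. The difficulty is that this interaction is long--ranged and its poles depend on the shape of the whole particle.

In this paper we sum over all channels. For a particle with volume $V$ and surface area $S$, we show that the level--averaged rate is
\begin{equation}\label{law}
\gamma(E)=\gamma_{\rm bulk}(E)+\frac{S}{V}\,\kappa(E)+o(R^{-1}),
\end{equation}
where $\kappa$ does not depend on the shape, and we calculate $\kappa$. The resulting SP emission rates exceed the dipole rates by factors growing as $R^3$ for electrons and as $R^2$ for $d$--holes. As in Ref.~\cite{sp}, we use a parabolic band confined by a hard wall and work to first order in the screened interaction. We do not assume spherical symmetry or local screening.

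Section~\ref{sec:int} introduces the screened interaction and the rates. Section~\ref{sec:size} contains the proof of Eq.~(\ref{law}). In Section~\ref{sec:rates} we evaluate $\kappa$ for conduction electrons and for $d$--holes.

\section{Electron--electron interactions in a particle of arbitrary shape}
\label{sec:int}

In this section we express the scattering rates through an operator that stays bounded as the particle grows. The particle $\Omega$ is a fixed bounded region dilated by a factor $R$. Its surface is Lipschitz, i.e., locally the graph of a function with bounded slope. The Fermi energy, the temperature $T>0$ and all damping constants are held fixed as $R\to\infty$.

Let $\psi_\alpha$ be the real eigenfunctions of $H=-\nabla^2/2m$ that vanish at the surface, with energies $E_\alpha=k_\alpha^2/2m$. We write $({\bf a},{\bf b})=\int d{\bf r}\,{\bf a}\cdot{\bf b}$, without complex conjugation, and $\|\cdot\|$ for the $L^2$ norm or the operator norm. By the Schr\"odinger equation,
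\begin{equation}\label{cont}
\nabla\cdot{\bf J}_{\alpha\beta}=-2m(E_\alpha-E_\beta)\psi_\alpha\psi_\beta,
\qquad
{\bf J}_{\alpha\beta}=\psi_\beta\nabla\psi_\alpha-\psi_\alpha\nabla\psi_\beta .
\end{equation}

Screening is described by the operator $\hat\epsilon(\omega)$ that maps the electric field to the displacement. The frequency ranges over a fixed closed interval of positive values. Outside the particle, $\hat\epsilon=\epsilon_m>0$. The background $\epsilon_d(\omega)$ is smooth, and is either positive or has a positive imaginary part. Inside the particle we consider three descriptions.

(i) {\em Local screening}: $\hat\epsilon=\epsilon(\omega)$, a smooth function with $\im\epsilon>0$.

(ii) {\em Specular screening}: $\hat\epsilon=\epsilon(\sqrt A,\omega)$, where $A=-\nabla\,{\rm div}$ acts on fields with zero normal component at the surface. Here $\epsilon(Q,\omega)$ is a bulk dielectric function with $\im\epsilon>0$. It is smooth and even in $Q$, and $\epsilon-\epsilon_d$ and its derivatives are $O(Q^{-2})$ at large $Q$. The damped hydrodynamic and Lindhard functions are examples. For a plane this is the specular--reflection model \cite{marusak}.

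(iii) {\em Random phase approximation} (RPA): symmetrizing the polarization operator of the confined electrons in $\alpha,\beta$ and using Eq.~(\ref{cont}), we have
\begin{equation}\label{rpa}
\hat\epsilon=\epsilon_d+\frac{2\pi e^2}{m^2}\sum_{\alpha\beta}
\frac{f(E_\beta)-f(E_\alpha)}{E_\alpha-E_\beta}\,
\frac{{\bf J}_{\alpha\beta}\otimes{\bf J}_{\alpha\beta}}
{(E_\alpha-E_\beta)^2-(\omega+i\eta)^2},
\end{equation}
with $\eta>0$. The sum carries a smooth nonnegative cutoff at a fixed, arbitrarily high energy.

In each case $\hat\epsilon$ is symmetric, and is a sum or integral of nonnegative operators with complex coefficients. The arguments of these coefficients lie in an interval $[0,2\theta]$ with $\theta<\pi/2$. Therefore
\begin{equation}\label{coer}
{\rm Re}\,\big[e^{-i\theta}({\bf a}^*,\hat\epsilon\,{\bf a})\big]\ge c\|{\bf a}\|^2,
\end{equation}
where $c>0$ does not depend on $\Omega$. Let $P$ be the projector on longitudinal fields in the whole space. As in the theory of composites \cite{bergman}, Gauss's law for an external polarization ${\bf p}$ reads $P\hat\epsilon P{\bf E}=-4\pi P{\bf p}$. Its solution is ${\bf E}=-4\pi K{\bf p}$, where
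\begin{equation}\label{K}
K(\omega)=(P\hat\epsilon P)^{-1}P,\qquad \|K\|\le 1/c .
\end{equation}
The matrix element of the screened interaction for a transition density $-\nabla\cdot{\bf p}$ is thus $4\pi e^2({\bf p},K{\bf p})$.

We define the rate as the magnitude of the imaginary part of the on--shell self--energy, as in Ref.~\cite{sp}. The population decays twice as fast. The emission processes give \cite{mahan}
\begin{equation}\label{rate}
\gamma_\alpha=-4\pi e^2\sum_\beta n_{\alpha\beta}
\im\big({\bf p}_{\alpha\beta},K(\omega_{\alpha\beta}){\bf p}_{\alpha\beta}\big).
\end{equation}
For a conduction electron,
\begin{equation}
\omega=E_\alpha-E_\beta,\qquad
{\bf p}_{\alpha\beta}={\bf J}_{\alpha\beta}/2m\omega,\qquad
n=1-f(E_\beta)+N(\omega),
\end{equation}
where $N$ is the Bose function. For a $d$--hole with envelope $\psi_\alpha$ that scatters into the conduction band,
\begin{equation}
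\omega=E_\beta-E^d_\alpha,\qquad
{\bf p}_{\alpha\beta}={\bf d}\,\psi_\alpha\psi_\beta,\qquad
n=f(E_\beta)+N(\omega).
\end{equation}
Here $E^d_\alpha$ is a smooth function of $E_\alpha$, possibly constant. The interband dipole ${\bf d}$ may depend smoothly on $\omega$, and we average over its direction.

In both cases $n$ includes a smooth factor that restricts $\omega$ to the chosen interval. This interval may contain all the plasmon resonances, but it excludes quasielastic scattering.

Finally, we average over initial levels with a smooth energy window of fixed width. Both averaged rates are then given by sums of the form
\begin{equation}\label{sum}
{\cal T}=\sum_{\alpha\beta}F(E_\alpha,E_\beta)
\big({\bf B}_{\alpha\beta},K(\omega_{\alpha\beta}){\bf B}_{\alpha\beta}\big),
\end{equation}
where $F$ is smooth and compactly supported and ${\bf B}_{\alpha\beta}={\bf B}[\psi_\alpha,\psi_\beta]$. For electrons ${\bf B}[u,v]=v\nabla u-u\nabla v$. For holes ${\bf B}[u,v]={\bf e}_iuv$, and ${\cal T}$ is summed over three orthogonal unit vectors ${\bf e}_i$.

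\section{Size dependence of the scattering rates}
\label{sec:size}

In this section we obtain the volume and surface terms of ${\cal T}$. The idea is to replace the eigenstates by localized wave packets. A transition between two packets creates a dipole field, which decays fast enough that only a surface layer differs from the bulk.

Lengths are measured in a fixed microscopic unit. We denote by $z_x$ the distance from a point ${\bf x}$ to the exterior of the particle, and set $w_x({\bf r})=1+|{\bf r}-{\bf x}|$. The index 0 refers to the infinite metal. Constants $C$ do not depend on $\Omega$, and $M$ is an arbitrarily large exponent.

We first separate the two energies. Let $b(E)$ be smooth, compactly supported, and equal to 1 for all energies in the support of $F$. Set $g(E)=b(E)e^{i\sigma E}$ and $h(E)=b(E)e^{i\sigma'E}$. Fourier transformation gives
\begin{equation}\label{fourier}
F(E,E')K(\omega)=\int d\sigma d\sigma'\,\tilde K(\sigma,\sigma')\,g^2(E)h^2(E').
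\end{equation}
Define the wave packets $g_x({\bf r})=\sum_\alpha g(E_\alpha)\psi_\alpha({\bf x})\psi_\alpha({\bf r})$, and likewise $h_y$. With ${\bf B}_{xy}={\bf B}[g_x,h_y]$, orthonormality yields
\begin{equation}\label{packets}
\sum_{\alpha\beta}g^2(E_\alpha)h^2(E_\beta)\,
{\bf B}_{\alpha\beta}\otimes{\bf B}_{\alpha\beta}
=\int d{\bf x}\,d{\bf y}\;{\bf B}_{xy}\otimes{\bf B}_{xy}.
\end{equation}
Hence, exactly,
\begin{equation}\label{tau}
{\cal T}=\int_\Omega d{\bf x}\,\tau({\bf x}),\qquad
\tau({\bf x})=\int d\sigma d\sigma'\!\int d{\bf y}\,
({\bf B}_{xy},\tilde K{\bf B}_{xy}).
\end{equation}
The constants in the packet estimates below grow at most as powers of $\sigma,\sigma'$. The estimates for $K$ hold for all its frequency derivatives. Integration by parts therefore transfers them to $\tilde K$ with constants that decay faster than any power, and the $\sigma,\sigma'$ integrals converge uniformly.

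We show next that the packets are localized. Let $\Lambda=1+2mH$ and $Y_x=\Lambda^{-1}\delta_x$. By the maximum principle, $0\le Y_x\le e^{-|{\bf r}-{\bf x}|}/4\pi|{\bf r}-{\bf x}|$, so $\|Y_x\|\le C$. We have $g_x({\bf r})=(Y_r,\Lambda^2g(H)Y_x)$ and $\|\nabla g_x\|\le\|\Lambda^{3/2}g(H)Y_x\|$. Thus, for any function $g$,
\begin{equation}\label{sup}
\sup|g_x|+\|\nabla g_x\|\le C\sup_k\,(1+k^2)^2|g(k^2/2m)| .
\end{equation}

Following Ref.~\cite{cgt}, write $g(k^2/2m)=\int ds\,\hat g(s)\cos ks$. Split the integral smoothly into a part with $|s|<\ell$ and a part with $|s|>\ell/2$. The operator $\cos(s\sqrt{2mH})$ solves the wave equation with unit speed. The first part of $g_x$ therefore vanishes for $|{\bf r}-{\bf x}|>\ell$, and equals its bulk counterpart if $\ell<z_x$. For the second part, the right side of Eq.~(\ref{sup}) is $O(\ell^{-M})$, since $\hat g$ and its derivatives decay rapidly.

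Choosing $\ell\sim|{\bf r}-{\bf x}|/2$ shows that $g_x$ decays faster than any power of $w_x$. Choosing $\ell=z_x/2$ shows that $g_x-g_x^0$ also decays faster than any power of $z_x$. The same holds for $h_y$. The $L^2$ norms over a unit cube centered at ${\bf r}$ thus obey
\begin{equation}\label{loc}
\|{\bf B}_{xy}\|_{\bf r}\le\frac{C}{[w_x({\bf r})w_y({\bf r})]^{M}},\qquad
\|{\bf B}_{xy}-{\bf B}^0_{xy}\|_{\bf r}\le
\frac{C(1+z_x)^{-M}}{[w_x({\bf r})w_y({\bf r})]^{M}} .
\end{equation}
Since $|z_x-z_r|\le|{\bf r}-{\bf x}|$ and $M$ is arbitrary, $z_x$, $z_y$ and $z_r$ are interchangeable in the second bound.

The dielectric operator is also close to its bulk form away from the surface. Let $\Delta=\hat\epsilon-\hat\epsilon_0$, and let $\chi_x$ be the indicator of the ball of radius $z_x/2$ about ${\bf x}$. Then
\begin{equation}\label{delta}
\|\hat\epsilon\|\le C,\qquad \|\Delta\chi_x\|\le C(1+z_x)^{-2},
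\end{equation}
and likewise for all frequency derivatives. In case (i), $\Delta\chi_x=0$. In case (ii), $\hat\epsilon-\epsilon_d$ is a superposition of the operators $\cos(s\sqrt A)$ with a rapidly decaying weight. These also propagate with unit speed, so only $|s|\ge z_x/2$ contributes to $\Delta\chi_x$.

In case (iii) we apply Eqs.~(\ref{fourier}), (\ref{packets}) and (\ref{loc}) to the sum in Eq.~(\ref{rpa}), whose coefficient is smooth and compactly supported. The block of $\hat\epsilon$ between unit cubes at ${\bf r}$ and ${\bf r}'$ has norm $O((1+|{\bf r}-{\bf r}'|)^{-M})$. The block of $\Delta$ has an extra factor $(1+z_r)^{-M}$. Summing over rows and columns (Schur's test) gives Eq.~(\ref{delta}). The same decay shows that the bulk function $\epsilon(Q,\omega)$ has bounded derivatives in this case too.

We now deal with the long range of the Coulomb field. In momentum space $K_0=Q_iQ_j/Q^2\epsilon(Q,\omega)$, whose gradient is bounded by $C(1+1/Q)$. Hardy's inequality, $\|u/Q\|\le2\|\nabla_Qu\|$, then gives
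\begin{equation}
\|w_xK_0{\bf a}\|\le C\|w_x{\bf a}\| .
\end{equation}
Outside the ball $\chi_x$ we have $w_x^{-1}\le2/(1+z_x)$. Equation~(\ref{delta}) and the symmetry of $\Delta$ thus imply
\begin{equation}
\|\Delta w_x^{-1}\|\le C(1+z_x)^{-1},\qquad
\|w_x^{-1}\Delta w_x^{-1}\|\le C(1+z_x)^{-2}.
\end{equation}
Inserting these bounds into the identity $K-K_0=-K_0\Delta K_0+K_0\Delta K\Delta K_0$, we find
\begin{equation}\label{far}
\big|({\bf a},(K-K_0){\bf a})\big|\le C(1+z_x)^{-2}\|w_x{\bf a}\|^2 .
\end{equation}
Frequency derivatives obey the same bound, by the product rule and $\partial_\omega K=-K(\partial_\omega\hat\epsilon)K$. The shape--dependent resonances enter only through $\|K\|\le1/c$.

In Eq.~(\ref{tau}) we replace ${\bf B}_{xy}$ by ${\bf B}^0_{xy}$ using Eq.~(\ref{loc}), and then $\tilde K$ by $\tilde K_0$ using Eq.~(\ref{far}). Both errors decay rapidly with $|{\bf x}-{\bf y}|$, so
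\begin{equation}\label{dom}
|\tau({\bf x})-\tau_0|\le C(1+z_x)^{-2}.
\end{equation}
The right side is integrable over the depth.

It remains to find $\tau$ at a fixed depth. A Lipschitz surface has a tangent plane at almost every point. Viewed from such a point, the particle tends to a half--space as $R\to\infty$: every compact set on the inner side of the plane is eventually inside $\Omega$, and every compact set on the outer side is eventually outside. We claim that $\tau$ tends to its half--space value $\tau_{\rm hs}(z)$.

We use Mosco's criterion \cite{mosco}. Orthogonal projectors on subspaces $X_R$ converge strongly to the projector on $X$ if two conditions hold: every element of $X$ is a norm limit of elements of $X_R$, and every weak limit point of elements of $X_R$ lies in $X$.

The function $\Lambda^{-1}u$ is the projection of $(1-\nabla^2)^{-1}u$ on the subspace $H_0^1(\Omega)$ of the Sobolev space $H^1(\mathbb R^3)$. The first condition holds because functions with compact support in the half--space are dense in $X$. The second holds because a weak limit vanishes outside the half--space. Hence $\Lambda^{-1}u$ converges in $H^1$.

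Similarly, inside the particle $(1+A)^{-1}{\bf a}={\bf a}-\nabla v$. Here the pair $\{v,\nabla v\}$ is the $L^2$ projection of $\{0,{\bf a}\}$ on the space of such pairs with $v\in H^1(\Omega)$, extended by zero. The first condition follows by reflecting $v$ across the plane and restricting it to $\Omega$. The second follows by testing on compact sets on either side of the plane.

Continuous functions of these two resolvents then converge strongly as well. Moreover, $Y_x=\zeta Y_x^0+\Lambda^{-1}u$, where $\zeta$ is a smooth cutoff around ${\bf x}$ and $u$ is smooth and independent of $R$. So $Y_x$ converges in $L^2$, and $g_x=\Lambda^{-1}[\Lambda^2g(H)]Y_x$ converges in $H^1$. Since the packets are uniformly bounded, ${\bf B}_{xy}$ converges in $L^2$.

It follows that $\hat\epsilon\to\hat\epsilon_{\rm hs}$ strongly in all three cases; in case (iii) we use Eq.~(\ref{loc}) and dominated convergence. Then $K-K_{\rm hs}=K(\hat\epsilon_{\rm hs}-\hat\epsilon)K_{\rm hs}$ tends strongly to zero. Dominated convergence in Eq.~(\ref{tau}) proves the claim.

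To integrate over ${\bf x}$, cover the undilated surface by finitely many patches with a partition of unity. In each patch the surface is a graph along an inward direction ${\bf e}$. Write ${\bf x}={\bf x}_S+s{\bf e}$ with ${\bf x}_S$ on the surface. Then $d{\bf x}=(\boldsymbol\nu\cdot{\bf e})\,dS\,ds$, where $\boldsymbol\nu$ is the inward normal, and $z_x\ge s/C$. By Eq.~(\ref{dom}) we may take the limit under the integral, where $\tau\to\tau_{\rm hs}(s\,\boldsymbol\nu\cdot{\bf e})$. The remaining interior lies at depths of order $R$ and contributes $O(R)$ to $\int(\tau-\tau_0)$. We conclude that
\begin{equation}\label{two}
{\cal T}=V\tau_0+S\tau_1+o(S),\qquad
\tau_1=\int_0^\infty dz\,[\tau_{\rm hs}(z)-\tau_0].
\end{equation}

The same argument, applied to $\int d{\bf x}\,(g_x,h_x)$, gives the known smoothed density of states \cite{balian},
\begin{equation}\label{weyl}
\sum_\alpha\;\to\;V\int\frac{d{\bf k}}{(2\pi)^3}\left(1-\frac{\pi S}{4Vk}\right)+o(S).
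\end{equation}
Dividing Eq.~(\ref{two}) by the number of levels in the window proves Eq.~(\ref{law}), with both sides averaged over any fixed smooth window.

Equation~(\ref{two}) is the central result of the paper. A sphere, a rod and a cube have very different plasmon spectra, yet their averaged rates agree to order $1/R$ when their ratios $S/V$ agree. The proof also applies, per unit area, to a slab of thickness $D\to\infty$, for which $S/V=2/D$. We may therefore calculate $\kappa$ in a slab.

\section{Electron and hole scattering via all surface modes}
\label{sec:rates}

In this section we evaluate the surface term, beginning with a conduction electron and specular screening. The slab states are $\sqrt{2/D}\,\sin(k_zz)\,e^{i{\bf k}_\parallel\cdot\boldsymbol\rho}$, where $k_z$ is a positive multiple of $\pi/D$. The density of the transition ${\bf k}\to{\bf k}'$ has in--plane momentum $q=|{\bf k}_\parallel-{\bf k}'_\parallel|$ and profile
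\begin{equation}\label{profile}
u(z)=(\cos az-\cos bz)/D,\qquad a=k_z-k_z',\quad b=k_z+k_z' .
\end{equation}
Let $Q^2=q^2+a^2$ and $\tilde Q^2=q^2+b^2$. We denote the bulk screened interaction by $W(Q)=4\pi e^2/Q^2\epsilon(Q,\omega)$ and write $W_p=W(\sqrt{q^2+p^2})$.

As usual for a specular slab \cite{jones}, we expand the potential as $\phi(z)=\sum_p\phi_p\cos pz$ with $\phi_{-p}=\phi_p$. By parity, $p-a$ is a multiple of $2\pi/D$. Outside the slab the potential decays over a length $1/q$. Projecting Gauss's law on $\cos pz$ gives
\begin{equation}
\frac{D\phi_p}{W_p}+\frac{\epsilon_mq}{2\pi e^2}\,\phi(0)
=\frac12\left(\delta_{p,a}+\delta_{p,-a}-\delta_{p,b}-\delta_{p,-b}\right).
\end{equation}
Solving for $\phi_p$ and summing over $p$, we get $\phi(0)=(W_a-W_b)/[D(1+\epsilon_m/\epsilon_D)]$, where $\epsilon_D^{-1}=(q/2\pi e^2D)\sum_pW_p$. The matrix element is $\int u\phi\,dz=\phi_a-\phi_b$, or
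\begin{equation}\label{slab}
\frac{(1+\delta_{a,0})W_a+W_b}{2D}
-\frac{2}{D^2}\,\frac{q\,(W_a-W_b)^2}{4\pi e^2(\epsilon_m^{-1}+\epsilon_D^{-1})}.
\end{equation}
For $q>0$ and $D\to\infty$, $\epsilon_D$ tends to the surface dielectric function \cite{marusak},
\begin{equation}
\frac{1}{\bar\epsilon(q,\omega)}=\frac q\pi\int_{-\infty}^{\infty}
\frac{dp}{(q^2+p^2)\,\epsilon(\sqrt{q^2+p^2},\omega)} .
\end{equation}

We now sum Eq.~(\ref{slab}) over the states with a smooth energy weight. Since $\omega$ is bounded away from zero, so are $Q$ and $\tilde Q$. Extending $k_z$ and $k_z'$ to both signs turns the first term into
\begin{equation}
\frac1{4D}\sum_{k_z,k_z'}(1-\delta_{k_z,0})(1-\delta_{k_z',0})(1+\delta_{k_z,k_z'})\,W(Q).
\end{equation}
By Poisson summation, each unrestricted sum equals $(D/\pi)\int dk_z$ up to rapidly decaying terms. To order $1/D$, the bulk integrand is thus multiplied by $1+(\pi/D)[\delta(k_z-k_z')-\delta(k_z)-\delta(k_z')]$. Averaging over the direction of the $z$ axis gives the factor
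\begin{equation}\label{factor}
1+\frac{\pi S}{4V}\left(\frac1Q-\frac1k-\frac1{k'}\right).
\end{equation}
The $1/k$ term cancels against the density of initial states, Eq.~(\ref{weyl}).

In the second term of Eq.~(\ref{slab}), $\epsilon_D^{-1}$ is a positive combination of values of $1/\epsilon$, so $|\epsilon_m^{-1}+\epsilon_D^{-1}|\ge\epsilon_m^{-1}\cos\theta$. Its sum therefore converges to the corresponding integral. We obtain, for any shape and up to $o(1/R)$,
\begin{align}\label{main}
\gamma_e(E)=-\int d\omega\,\frac{mk'n}{2\pi^2}\im\bigg\langle
&W(Q)\left[1+\frac{\pi S}{4V}\left(\frac1Q-\frac1{k'}\right)\right]\nonumber\\
&-\frac SV\,\frac{q\,[W(Q)-W(\tilde Q)]^2}
{4\pi e^2\,[\epsilon_m^{-1}+\bar\epsilon^{-1}(q,\omega)]}\bigg\rangle .
\end{align}
Here $k^2=2mE$ and $k'^2=2m(E-\omega)$, and the brackets denote the average over the directions of ${\bf k}$ and ${\bf k}'$. The last term has its pole at $\bar\epsilon(q,\omega)=-\epsilon_m$. It describes SP emission and includes the electron recoil, the SP dispersion and the Landau damping.

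For local screening the averages can be done exactly. Let $t=k'/k<1$. A function of $Q$ alone has the average $\langle X\rangle=(2kk')^{-1}\int_{k-k'}^{k+k'}X\,Q\,dQ$, so
\begin{equation}\label{simple}
\langle Q^{-1}\rangle=\frac1k,\qquad
\langle Q^{-2}\rangle=\frac{\artanh t}{k^2t},\qquad
\langle Q^{-3}\rangle=\frac1{k^3(1-t^2)} .
\end{equation}
We also need
\begin{equation}
I_l=\big\langle q^l(Q^{-2}-\tilde Q^{-2})^2\big\rangle
=2\langle q^lQ^{-4}\rangle-2\langle q^lQ^{-2}\tilde Q^{-2}\rangle,
\end{equation}
with $l=1$ for electrons and $l=3$ for holes. Since ${\bf k}-{\bf k}'$ is isotropically distributed, the first term is $(\pi/2)\langle Q^{-3}\rangle$ for $l=1$ and $3\pi/8k$ for $l=3$.

The interference term is simplest in real space. Let $j(x)=\sin x/x$ and $r_\pm^2=\rho^2+(z\pm z')^2$. Then
\begin{equation}\label{real}
4\pi\Big\langle\frac{q^l}{Q^2\tilde Q^2}\Big\rangle
=\int_{z,z'>0}\!\!dz\,dz'd^2\rho\,
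\big[j(kr_-)j(k'r_+)+j(kr_+)j(k'r_-)\big]\,\partial_z^{\,l-1}\frac1{r_+}.
\end{equation}
To verify this, insert $j(kr_\pm)=\langle e^{i{\bf k}_\parallel\cdot\boldsymbol\rho}\cos k_z(z\pm z')\rangle$ and the planar Fourier transform $(2\pi/q)e^{-q(z+z')}$ of $1/r_+$. The $z,z'$ integrals of the two terms are $(q^2\pm ab)/Q^2\tilde Q^2$. The right side of Eq.~(\ref{real}) converges absolutely after smooth averaging over $k$ and $k'$.

Set $r_-=xr_+$ and $\rho=yr_+$, with $0<y<x<1$. The volume element becomes
\begin{equation}
2\pi r_+^3dr_+\,x\,dx\,\frac{y\,dy}{\sqrt{(1-y^2)(x^2-y^2)}},
\end{equation}
and $\partial_z^2r_+^{-1}=(2-3y^2)/r_+^3$. For $l=1$ and $l=3$ the $y$ integrals are, respectively,
\begin{equation}
\lambda_1(x)=\artanh x,\qquad
\lambda_3(x)=\tfrac12\left[3x+(1-3x^2)\artanh x\right].
\end{equation}
The radial integrals are
\begin{equation}
\int_0^\infty\! r^2j(pr)j(p'r)\,dr=\frac{\pi\delta(p-p')}{2p^2},\qquad
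\int_0^\infty\! j(pr)j(p'r)\,dr=\frac{\pi}{2\max(p,p')} .
\end{equation}

For $l=1$ only $x=t$ contributes, and $2\langle q/Q^2\tilde Q^2\rangle=\pi\artanh t/2k^3t$. Hence
\begin{equation}\label{I1}
I_1=\frac{\pi\,\Phi_e(t)}{2k^3t(1-t^2)},\qquad
\Phi_e(t)=t-(1-t^2)\artanh t .
\end{equation}
For $l=3$ we have $2\langle q^3/Q^2\tilde Q^2\rangle=(\pi/2k)\int_0^1x\lambda_3\,[1+1/\max(x,t)]\,dx$. Using $\int_0^1(1+x)\lambda_3\,dx=3/4$, we find
\begin{equation}\label{I3}
I_3=\frac\pi{2k}\int_0^t\!\left(1-\frac xt\right)\lambda_3\,dx
=\frac{\pi\,\Phi_h(t)}{16k},\qquad
\Phi_h(t)=1+t^2-(1-t^2)^2\,\frac{\artanh t}{t}.
\end{equation}
Both $x$ integrals follow from $8\lambda_3=(x\Phi_h)''$.

Substituting Eqs.~(\ref{simple}) and (\ref{I1}) into Eq.~(\ref{main}) and using $1-t^2=\omega/E$, we arrive at
\begin{align}\label{local}
\gamma_e(E)={}&\frac{2me^2}{\pi k}\int d\omega\,n\,\artanh t\,\im\frac{-1}{\epsilon}\nonumber\\
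&+\frac{e^2S}{4V}\int\frac{d\omega}{\omega}\,n
\left[\Phi_e(t)\im\frac{-2}{\epsilon+\epsilon_m}-\Psi(t)\im\frac{-1}{\epsilon}\right],
\end{align}
where $\Psi=\Phi_e+(1-t)(1-t^2)t^{-1}\artanh t$. The first line is the bulk rate. Since $\Psi>0$, the last term reduces the bulk losses, as is known for fast electrons crossing a foil \cite{ritchie}. The term with $\Phi_e$ is the emission of surface modes.

For a weakly damped Drude metal with real $\epsilon_d$,
\begin{equation}\label{pole}
\im\frac{-2}{\epsilon+\epsilon_m}\to
\frac{\pi\omega_\infty}{\epsilon_d+\epsilon_m}\,\delta(\omega-\omega_\infty),
\qquad \omega_\infty=\frac{\omega_p}{\sqrt{\epsilon_d+\epsilon_m}} .
\end{equation}
For $k_BT\ll\omega_\infty$, the total SP emission rate is then
\begin{equation}\label{total}
\gamma_e^s(E)=\frac{\pi e^2}{4(\epsilon_d+\epsilon_m)}\,\frac SV\,
\Phi_e\!\left(\sqrt{1-\omega_\infty/E}\right)[1-f(E-\omega_\infty)] .
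\end{equation}

This differs from the dipole result, Eq.~(\ref{dip}), in three ways. First, it scales as $R^{-1}$ instead of $R^{-4}$. The two are consistent, since channels of weight $L^2/R^4$ summed up to $L\sim(k-k')R$ give $1/R$. Second, the series of steps at $E_F+\omega_L$ expected in Ref.~\cite{sp} reduces, at leading order, to one step at $E_F+\omega_\infty$ for every shape. Third, $\Phi_e'=2t\artanh t>0$ and $\Phi_e(1)=1$. The rate therefore rises with energy but saturates, at a value independent of the electron mass and of $\omega_p$.

As an example, take a Na sphere in vacuum with $R=2.5$ nm, $E_F=3.2$ eV and $\omega_p=5.9$ eV. Just above the respective thresholds, Eq.~(\ref{total}) gives $0.14$ eV and Eq.~(\ref{dip}) gives $0.6$ meV. The first number is only an estimate. Near threshold the typical momenta are $q\sim\omega/v_F$, where nonlocality is important and Eq.~(\ref{main}) should be used.

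Two known results provide checks. A fast electron reflected with speed $v$ at an angle $\vartheta$ emits an SP with probability $\pi e^2/(2v\cos\vartheta)$ when $\epsilon_d=\epsilon_m=1$ \cite{lucas}. Such reflections occur at the rate $(S/2V)v\cos\vartheta\,d\cos\vartheta$. The total, $\pi e^2S/4V$, equals $2\gamma_e^s$ at $t=1$.

The second check tests the interference term. For the bare interaction, Eqs.~(\ref{slab}), (\ref{factor}) and (\ref{I1}) give the surface term $-\pi^2e^2S\artanh t/kk'^2$. In the exchange energy there are also elastic pairs, arising from $j(kr_+)j(k'r_+)(r_-^{-1}-r_+^{-1})$. By the same change of variables they add $\pi^2e^2S(\ln2-\frac12)\delta(k-k')/k^2$. Integrated over the Fermi sphere, the two terms give $-\frac12\ln2$ and $\frac14\ln2-\frac18$ in units of $e^2Sk_F^3/3\pi^2$. The shift $\delta k_F=\pi S/8V$ at fixed density adds $\frac38$. The sum, $(1-\ln2)/4$, is the surface exchange coefficient proved for a box in Ref.~\cite{corso}.

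Equation~(\ref{main}) also contains the surface correction to the ordinary Fermi--liquid scattering. Having taken $R\to\infty$, we insert the undamped zero--temperature Lindhard function and consider $E-E_F\sim\omega\ll E_F$. Then $W$ is bounded for $Q\ge k-k'$, and $|\im W|\le C\omega/Q$. The last term of Eq.~(\ref{main}) has an imaginary part $O(\omega)$, because $q\le Q,\tilde Q$, while $\im\bar\epsilon^{-1}=O(\omega)$ and the denominator stays away from zero. The bulk term is of the same order.

For $\omega/v_F\ll Q<2k_F$, however, $\im W\propto\omega W^2(Q,0)/Q$, where $W(Q,0)$ is the static interaction. The $1/Q$ term of Eq.~(\ref{main}) thus produces $\int dQ/Q$, cut off at $Q\simeq\omega/v_F$. The rate per unit energy transfer becomes
\begin{equation}\label{log}
\frac{d\gamma_e}{d\omega}=\frac{d\gamma_{\rm bulk}}{d\omega}
\left\{1+\frac{\pi S}{4Vq_*}\left[\ln\frac{E_F}{\omega}+O(1)\right]\right\},\qquad
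q_*=\int_0^{2k_F}\!dQ\,\frac{W^2(Q,0)}{W^2(0,0)} .
\end{equation}
If the Thomas--Fermi wave vector satisfies $q_{TF}\ll k_F$, then $q_*=\pi q_{TF}/4$. This correction has the sign of the observed acceleration of thermalization \cite{voisin}, and it is present without electron spill--out. Because of the order of limits, it refers to $R\gg v_F/\omega$.

Consider finally the $d$--hole, with local screening. In a slab the interaction is $e^2/\epsilon|{\bf r}-{\bf r}'|$ plus the sum of the image potentials,
\begin{equation}\label{image}
\frac{\pi e^2\xi}{\epsilon q}\sum_\pm\frac{v_\pm(z)v_\pm(z')}{1\mp\xi e^{-qD}},\qquad
v_\pm=e^{-qz}\pm e^{-q(D-z)},\quad
\xi=\frac{\epsilon-\epsilon_m}{\epsilon+\epsilon_m}.
\end{equation}
Averaging over the direction of ${\bf d}$ applies $(d^2/3)\nabla\cdot\nabla'$ to the interaction. Apart from the factor $d^2/3$, the direct part gives $(4\pi e^2/\epsilon)\int u^2dz$. This is the first term of Eq.~(\ref{slab}) with $W$ replaced by $4\pi e^2/\epsilon$, so it again acquires the factor (\ref{factor}).

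For the image part we use $v_\pm'=-qv_\mp$. For a profile $u$ of parity $\pm$, the result is
\begin{equation}
\frac2{D^2}\,\frac{4\pi e^2\xi}{\epsilon}\,q^3\big(Q^{-2}-\tilde Q^{-2}\big)^2\,
\frac{(1\mp e^{-qD})^2}{1-\xi^2e^{-2qD}} .
\end{equation}
The last factor is bounded, since $\xi$ is not real, and it tends to 1. Also $q^3(Q^{-2}-\tilde Q^{-2})^2\le1/q$, which is integrable over the plane. The sum over states therefore converges to the average $I_3$ of Eq.~(\ref{I3}). With $\xi/\epsilon=2/(\epsilon+\epsilon_m)-1/\epsilon$, we obtain
\begin{align}\label{hole}
\gamma_h={}&\frac{2me^2}{3\pi}\int d\omega\,n\,d^2k'
\left[1+\frac{\pi S}{4V}\left(\frac1{k_>}-\frac1{k'}\right)\right]\im\frac{-1}{\epsilon}\nonumber\\
&+\frac{me^2S}{24V}\int d\omega\,n\,d^2\,\frac{k'}{k_>}\,
\Phi_h\!\left(\frac{k_<}{k_>}\right)
\im\left(\frac1\epsilon-\frac2{\epsilon+\epsilon_m}\right).
\end{align}
Here $k$ is the wave number of the hole, $k'^2=2m(E^d+\omega)$, and $k_>$ and $k_<$ are the larger and the smaller of $k$ and $k'$. With Eq.~(\ref{pole}), the SP part becomes
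\begin{equation}\label{holetotal}
\gamma_h^s=\frac{\pi me^2d^2\omega_\infty}{24(\epsilon_d+\epsilon_m)}\,\frac SV\,
\frac{k'}{k_>}\,\Phi_h\!\left(\frac{k_<}{k_>}\right)f(E^d+\omega_\infty).
\end{equation}

The dipole field of a sphere is uniform and couples the hole to a single final state, which produces the resonance found in Ref.~\cite{sp}. The higher modes carry momentum and couple it to a continuum. Equation~(\ref{holetotal}) therefore has a threshold at $E_F-E^d=\omega_\infty$ and no resonant denominator.

For an SP of width $\Gamma$, the maximum of the dipole rate is $3e^2d^2\omega_1/[R^3(\epsilon_d+2\epsilon_m)\Gamma]$. At $k'=k$ and equal $d$, Eq.~(\ref{holetotal}) above threshold exceeds this maximum by the factor
\begin{equation}
\frac{\pi}{24}\,\frac{\Gamma}{E_0}\left(\frac{\omega_\infty}{\omega_1}\right)^3\propto R^2 ,
\end{equation}
which is larger than 4 for $\Gamma=0.2$ eV and $R=2.5$ nm. In Cu and Au the SP overlaps the interband continuum, and Eq.~(\ref{hole}) should be used with the full complex $\epsilon(\omega)$.

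\section{Conclusions}

We have shown that the leading size correction to the averaged inelastic scattering rates in a metal nanoparticle is proportional to $S/V$, with a coefficient independent of the shape. The dipole plasmon dominates the optical absorption, but its share of the SP--mediated scattering vanishes as the particle grows. The total rates are given by Eq.~(\ref{main}) for electrons with nonlocal specular screening, and by Eqs.~(\ref{local}) and (\ref{hole}) for electrons and holes with local screening.

These results are asymptotic. They hold at fixed damping, for level averages, and for energy transfers bounded away from zero. We have no explicit bound on the remainder, so their accuracy at a few nanometers remains to be tested. In the RPA we have reduced the coefficient to a half--space problem but have not evaluated it. A soft confining potential, and the effect of the new $d$--hole rate on the pump--probe lineshape, are left for future work.

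\end{document}
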